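\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{The}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Def}{Definition}
\theoremstyle{definition}
\newtheorem{Exa}{Example}
\newtheorem*{Rem}{Remark}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\AM{\mathcal{A}}
\def\JM{\mathcal{J}}
\def\KM{\mathcal{K}}
\def\MM{\mathcal{M}}
\def\OM{\mathcal{O}}
\def\RM{\mathcal{R}}
\def\SM{\mathcal{S}}
\def\TM{\mathcal{T}}
\def\VM{\mathcal{V}}
\def\XM{\mathcal{X}}
\def\YM{\mathcal{Y}}
\def\ZM{\mathcal{Z}}
\def\one{\mathbf{1}}

\begin{document}

\title{Exponential Convergence of Entropy Rate Approximations\\ in All Finite Hidden Markov Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the block estimates of the entropy rate converge exponentially fast for every finite hidden Markov model (HMM), with no assumption on its topology or transition probabilities. The same holds for every stationary process of finite rank. The exponent in our bound is explicit, and as a function of the observability of the model it is optimal up to an absolute constant. We also show that the convergence is never faster than exponential unless the output is Markov of finite order, and that every finite HMM has an exact exponential rate. This rate lies between $\theta^4$ and $\theta$, where $\theta$ measures the contraction of two-dimensional areas, and both bounds are sharp.
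\end{abstract}

\section{Introduction}

A hidden Markov model (HMM) produces an output process $(X_t)$ from an unobserved Markov chain $(S_t)$. The problem of finding the entropy rate
\[
h=\lim_{t\to\infty}H(X_t|X_1,\dots,X_{t-1})
\]
of the output goes back to Blackwell \cite{Bla}, and no general closed formula is known. One therefore works with the block estimates
\[
h(t)=H(X_t|X_1,\dots,X_{t-1}),
\]
and the basic question is how quickly they approach $h$.

Birch \cite{Bir} proved exponential convergence for functions of Markov chains with strictly positive transition probabilities. Other sufficient conditions were given by Pfister \cite{Pfi} and by Han and Marcus \cite{HM}, and unifilar models were treated by Travers and Crutchfield \cite{TC}. The closest result to ours is that of Travers \cite{Tra}. He proved exponential convergence when the HMM is \emph{path-mergeable}, meaning that any two states can reach a common state while emitting a common word, and more generally when some block presentation of the HMM has his flag-state property. The case of an arbitrary finite HMM was left open there.

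Two later lines of work give exponential forgetting under other hypotheses. Golowich, Moitra and Rohatgi \cite{GMR} assume that a single observation separates any two state distributions, with a margin $\gamma$. They prove filter stability, also for controlled models, with an exponent of order $\gamma^4$, and they show that one cannot do better than $\gamma^2$. For quantum trajectories satisfying a purification condition, Benoist, Fraas, Pautrat and Pellegrini \cite{BFPP} obtain exponential forgetting from the submultiplicativity of exterior squares; see also \cite{BAGG}. Aragon\'es-Soria, {\AA}berg, Park and Kastoryano \cite{AAPK} use this to bound conditional mutual information under a condition of the same kind. For arbitrary HMMs, the bounds we know of are of order $1/t$, as in \cite{SKLV}.

Here we remove all such hypotheses. Every finite HMM is $(L,\gamma)$-observable, in the sense of Definition \ref{def:obs}, for some $L$ and some $\gamma>0$. We show that
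\[
h(t+1)-h\le 4\sqrt{|\XM|}\,\exp\Big(-\frac{\gamma^2t}{400L}\Big),
\]
where $\XM$ is the output alphabet (Theorem \ref{thm:main}). The exponent does not involve the number of states, and its dependence on $\gamma$ and $L$ is optimal. We then prove a converse bound, which shows that the convergence is no faster than exponential unless the output is Markov (Theorem \ref{thm:lower}). Finally, we prove that $\lim_t\{h(t)-h\}^{1/t}$ exists for every finite HMM, and we identify it as the growth rate of an explicit sum (Theorem \ref{thm:exact}). Theorems \ref{thm:main} and \ref{thm:lower} hold for all stationary processes of finite rank, including the outputs of finite-dimensional hidden quantum Markov models.

The submultiplicativity argument we use is adapted from \cite{BFPP}. The new point is to apply it to the laws of the future output, rather than to distributions on hidden states. On these laws no hypothesis is needed: a martingale estimate, in the spirit of the merging theorem of Blackwell and Dubins \cite{BD}, always gives a strict contraction after a fixed number of steps.

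Section \ref{sec:defs} contains the definitions. In Section \ref{sec:upper} we prove the exponential bound, and in Section \ref{sec:rate} we prove the converse bound and the existence of the exact rate. Section \ref{sec:state} transfers the results from edge-emitting to state-emitting HMMs. Section \ref{sec:sharp} shows by examples that the bounds are sharp.

\section{Definitions and Notation}
\label{sec:defs}

Throughout, $\XM$ is a finite alphabet, $|w|$ is the length of a word $w$, and $X_s^t=X_s,\dots,X_t$. Logarithms are natural. For matrices $A_x$ indexed by symbols and a word $w=x_1\cdots x_t$, we write $A_w=A_{x_1}\cdots A_{x_t}$.

\subsection{The Entropy Rate and Finite-Block Estimates}

Let $(X_t)_{t\in\mathbb Z}$ be a stationary process over $\XM$. The estimates $h(t)=H(X_t|X_1^{t-1})$ decrease to $h$, and $h(t+1)=h$ exactly when the process is Markov of order at most $t$. By stationarity,
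\[
H(X_{-1}|X_0^{s-1})=H(X_{-1}^{s-1})-H(X_0^{s-1})=h(s+1).
\]
Hence $I(X_{-1};X_t^{s-1}|X_0^{t-1})=h(t+1)-h(s+1)$ for $s>t$. Letting $s\to\infty$ gives
\begin{equation}
\label{eq:cmi}
h(t+1)-h=I(X_{-1};X_t^\infty|X_0^{t-1}).
\end{equation}
We write $P$ for the law of $X_0^\infty$ on $\Omega=\XM^{\{0,1,\dots\}}$.

\subsection{Hidden Markov Models}

\begin{Def}
An \emph{edge-emitting HMM} $M$ consists of a finite state set $\SM$, an alphabet $\XM$, and nonnegative $\SM\times\SM$ matrices $\TM_x$, $x\in\XM$, whose sum is stochastic. From state $i$ it emits $x$ and moves to state $j$ with probability $(\TM_x)_{ij}$.
\end{Def}

The symbol emitted on the step from $S_t$ to $S_{t+1}$ is $X_t$. We draw $S_0$ from any stationary distribution $\pi$, and we do not assume irreducibility. If $P_i$ is the law of $X_0^\infty$ started from state $i$, then $P=\sum_i\pi_iP_i$, and a word $w$ has probability $\pi\TM_w\one$. Until Section \ref{sec:state}, all HMMs are edge-emitting.

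\subsection{Predictive Spaces and Observability}

Let $\mu$ be a finite signed measure on $\Omega$. We write $\|\mu\|=|\mu|(\Omega)$, and $\mu(w)$ for the measure of the set $[w]$ of sequences beginning with $w$. Define
\[
\mu^w(A)=\mu(\{w\omega:\omega\in A\}),\qquad \|\mu\|_{[L]}=\sum_{|w|=L}|\mu(w)|.
\]
Then $(\mu^u)^v=\mu^{uv}$, and $\sum_{|w|=t}\|\mu^w\|=\|\mu\|$ for every $t$.

\begin{Def}
A \emph{predictive space} for $(X_t)$ is a finite-dimensional real vector space $\VM$ of finite signed measures on $\Omega$ which contains $P$ and is closed under the maps $\mu\mapsto\mu^x$, $x\in\XM$. The process has \emph{finite rank} if such a space exists. In that case the smallest one is $\VM_0=\operatorname{span}\{P^u: u\text{ a word}\}$, and $d=\dim\VM_0$ is the \emph{rank}.
\end{Def}

For an HMM we have $P_i^x=\sum_j(\TM_x)_{ij}P_j$, so $\VM_M=\operatorname{span}\{P_i:i\in\SM\}$ is a predictive space. For a hidden quantum Markov model, the span of the output laws from all initial density matrices is a predictive space.

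\begin{Def}
\label{def:obs}
Let $L\ge1$ and $0<\gamma\le1$. A predictive space $\VM$ is \emph{$(L,\gamma)$-observable} if
\[
\|\mu\|_{[L]}\ge\gamma\|\mu\|\quad\text{for all $\mu\in\VM$ with $\mu(\Omega)=0$.}
\]
An HMM $M$ is $(L,\gamma)$-observable if $\VM_M$ is.
\end{Def}

This places no restriction on the model.

\begin{Lem}
\label{lem:obs}
A predictive space of dimension at most $n$ is $(n,\gamma)$-observable for some $\gamma>0$. For an $n$-state HMM whose transition probabilities are integer multiples of $1/Q$, with $Q$ a positive integer, one may take $\gamma=1/(n!\,Q^{n^2})$.
\end{Lem}

\begin{proof}
Let $\KM_j=\{\mu\in\VM:\mu(w)=0\text{ for all }|w|\le j\}$. Then $\KM_{j+1}=\{\mu\in\KM_0:\mu^x\in\KM_j\text{ for all }x\}$, so this decreasing chain is constant as soon as two consecutive terms agree. Thus $\KM_n=\bigcap_j\KM_j=\{0\}$. It follows that $\|\cdot\|_{[n]}$ is a norm on $\VM$, and so it is equivalent to $\|\cdot\|$.

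For the second claim, choose a basis $P_{i_1},\dots,P_{i_r}$ of $\VM_M$ and words $v_1,\dots,v_r$ of length $n$ such that the matrix $(P_{i_j}(v_k))$ is invertible. Its determinant has modulus at least $Q^{-nr}$, and its cofactors have modulus at most $(r-1)!$. So for $\mu=\sum_jb_jP_{i_j}$ we have $\|\mu\|\le\sum_j|b_j|\le r!\,Q^{nr}\sum_k|\mu(v_k)|$.
\end{proof}

\subsection{Areas}

For finite signed measures $\mu,\nu$, define the \emph{area}
\[
a(\mu,\nu)=\inf\big\{\|\mu'\|\,\|\nu'\|:\ (\mu',\nu')=(\mu,\nu)R,\ R\in\mathbb R^{2\times2},\ |\det R|=1\big\}.
\]
This is the usual mass of a $2$-vector in a normed space. It vanishes if $\mu,\nu$ are linearly dependent, and for every real $2\times2$ matrix $R$,
\begin{equation}
\label{eq:det}
a\big((\mu,\nu)R\big)=|\det R|\,a(\mu,\nu).
\end{equation}
The signed measure $\mu\wedge\nu=\mu\otimes\nu-\nu\otimes\mu$ changes at most in sign under a substitution with $|\det R|=1$. Therefore
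\begin{equation}
\label{eq:wedge}
\tfrac12\|\mu\wedge\nu\|\le a(\mu,\nu)\le\|\mu\|\,\|\nu\|.
\end{equation}
If $\mu,\nu$ are probability measures, then $\mu-\nu$ is a marginal of $\mu\wedge\nu$ and $a(\mu,\nu)\le1$. In that case
\begin{equation}
\label{eq:tv}
\|\mu-\nu\|\le2a(\mu,\nu)\le2\sqrt{a(\mu,\nu)}.
\end{equation}
Finally, given a predictive space $\VM$, set
\[
\Theta_t(\mu,\nu)=\sum_{|w|=t}\sqrt{a(\mu^w,\nu^w)},\qquad
\theta_t=\sup\{\Theta_t(\mu,\nu):\ \mu,\nu\in\VM,\ \|\mu\|,\|\nu\|\le1\}.
\]

\section{Exponential Bounds for Edge-Emitting HMMs}
\label{sec:upper}

The aim of this section is the following theorem.

\begin{The}
\label{thm:main}
If a stationary process has an $(L,\gamma)$-observable predictive space, then for all $t\ge0$,
\begin{equation}
\label{eq:main}
0\le h(t+1)-h\le4\sqrt{|\XM|}\,\exp\Big(-\frac{\gamma^2t}{400L}\Big).
\end{equation}
For an $(L,\gamma)$-observable HMM, we also have
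\begin{equation}
\label{eq:birch}
I(S_0;X_t^\infty|X_0^{t-1})\le4\sqrt{|\SM|}\,\exp\Big(-\frac{\gamma^2t}{400L}\Big).
\end{equation}
In particular, by Lemma \ref{lem:obs}, the estimates $h(t)$ converge exponentially for every finite HMM and for every stationary process of finite rank.
\end{The}

\begin{Rem}
Birch's lower estimate $H(X_t|X_0^{t-1},S_0)$ for $h$ differs from $h(t+1)$ by $I(S_0;X_t|X_0^{t-1})$. By \eqref{eq:birch}, it converges exponentially too.
\end{Rem}

The proof has three steps.
\begin{itemize}
\item[(i)] The sequence $\theta_t$ is submultiplicative.
\item[(ii)] A martingale estimate shows that $\theta_t\le1/2$ after $O(L/\gamma^2)$ steps.
\item[(iii)] The conditional mutual informations in \eqref{eq:cmi} and \eqref{eq:birch} are bounded by multiples of $\theta_t$.
\end{itemize}

\subsection{Submultiplicativity}

\begin{Lem}
\label{lem:sub}
For $s,t\ge0$ and $\mu,\nu\in\VM$, we have $\theta_t\le1$ and $\Theta_{s+t}(\mu,\nu)\le\theta_t\,\Theta_s(\mu,\nu)$. In particular, $\theta_{s+t}\le\theta_s\theta_t$.
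\end{Lem}

\begin{proof}
By \eqref{eq:wedge} and Cauchy--Schwarz,
\[
\Theta_t(\mu,\nu)\le\sum_{|w|=t}\sqrt{\|\mu^w\|\,\|\nu^w\|}\le\sqrt{\|\mu\|\,\|\nu\|},
\]
so $\theta_t\le1$. If $(\mu',\nu')=(\mu,\nu)R$ with $|\det R|=1$, then \eqref{eq:det} gives
\[
\Theta_t(\mu,\nu)=\Theta_t(\mu',\nu')\le\theta_t\sqrt{\|\mu'\|\,\|\nu'\|}.
\]
Taking the infimum over $R$ yields $\Theta_t(\mu,\nu)\le\theta_t\sqrt{a(\mu,\nu)}$. Apply this to each term of $\Theta_{s+t}(\mu,\nu)=\sum_{|w|=s}\Theta_t(\mu^w,\nu^w)$.
\end{proof}

\subsection{The Martingale Bound}

\begin{Lem}
\label{lem:mart}
If $\VM$ is $(L,\gamma)$-observable, then $\theta_{kL}\le2(\gamma^2k)^{-1/4}$ for every integer $k\ge1$.
\end{Lem}

\begin{proof}
Let $\mu,\nu\in\VM$ be nonzero with norms at most $1$. Consider the probability measure $\lambda=(|\mu|+|\nu|)/(\|\mu\|+\|\nu\|)$ and the random vector
\[
V=\Big(\frac{d\mu}{d\lambda},\frac{d\nu}{d\lambda}\Big)\in\mathbb R^2 .
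\]
Its Euclidean length satisfies $|V|\le2$. Let $Y_t=\E_\lambda[V|X_0^{t-1}]$. On $[w]$, with $|w|=t$, this martingale takes the value $Y(w)=(\mu(w),\nu(w))/\lambda(w)$. Its increments are orthogonal, so
\[
\sum_{j=0}^{k-1}\E_\lambda|Y_{(j+1)L}-Y_{jL}|^2\le4 .
\]
We may therefore fix $t<kL$ with $\E_\lambda|Y_{t+L}-Y_t|\le2/\sqrt k$.

Let $|w|=t$ and $\lambda(w)>0$. Choose an orthonormal basis $b,b'$ of $\mathbb R^2$ with $b\cdot Y(w)=0$, and set
\[
\sigma_w=b_1\mu^w+b_2\nu^w,\qquad \sigma'_w=b'_1\mu^w+b'_2\nu^w .
\]
Then $a(\mu^w,\nu^w)\le\|\sigma_w\|\,\|\sigma_w'\|$, and $\|\sigma'_w\|=\int_{[w]}|b'\cdot V|\,d\lambda\le2\lambda(w)$. Also $\sigma_w\in\VM$ and $\sigma_w(\Omega)=0$, so observability gives
\[
\gamma\|\sigma_w\|\le\|\sigma_w\|_{[L]}=\int_{[w]}|b\cdot Y_{t+L}|\,d\lambda\le\int_{[w]}|Y_{t+L}-Y_t|\,d\lambda .
\]
Words with $\lambda(w)=0$ contribute nothing to $\Theta_t$. By Lemma \ref{lem:sub} and Cauchy--Schwarz,
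\[
\Theta_{kL}(\mu,\nu)\le\Theta_t(\mu,\nu)\le\Big(\sum_w\|\sigma_w\|\Big)^{1/2}\Big(\sum_w\|\sigma'_w\|\Big)^{1/2}\le\Big(\frac{4}{\gamma\sqrt k}\Big)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Convergence of Entropy Rate Approximations}

\begin{Lem}
\label{lem:info}
Let $Z$ take values in a finite set $\ZM$, and suppose that the conditional law $P_z$ of $X_0^\infty$ given $Z=z$ belongs to $\VM$ whenever $\P(Z=z)>0$. Then
\[
I(Z;X_t^\infty|X_0^{t-1})\le2\sqrt{|\ZM|}\,\theta_t .
\]
\end{Lem}

\begin{proof}
For $r\ge0$ we have $r\log r-r+1\le|r-1|\max\{1,\log r\}$, and for $K\ge1$ we have $\max\{1,\log K\}\le\sqrt K$. So probability measures with $\mu\le K\nu$ have relative entropy $D(\mu\|\nu)\le\sqrt K\,\|\mu-\nu\|$.

Write $p_z=\P(Z=z)$. For $|w|=t$ with $p_zP_z(w)>0$, put $\mu=P_z^w/P_z(w)$ and $\nu=P^w/P(w)$. Since $p_zP_z\le P$, we have $\mu\le K\nu$ with $K=P(w)/(p_zP_z(w))$. By \eqref{eq:tv} and \eqref{eq:det},
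\[
p_zP_z(w)\,D(\mu\|\nu)\le2\sqrt{p_zP_z(w)P(w)\,a(\mu,\nu)}=2\sqrt{p_z}\,\sqrt{a(P_z^w,P^w)} .
\]
Summed over $z$ and $w$, the left side gives $I(Z;X_t^\infty|X_0^{t-1})$, and the right side gives at most $2\theta_t\sum_z\sqrt{p_z}\le2\theta_t\sqrt{|\ZM|}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k=\lceil256/\gamma^2\rceil\le257/\gamma^2$. Lemma \ref{lem:mart} gives $\theta_{kL}\le1/2$. Since $(\log2)/257>1/400$, Lemma \ref{lem:sub} then gives
\[
\theta_t\le2^{-\lfloor t/(kL)\rfloor}\le2\exp\Big(-\frac{\gamma^2t}{400L}\Big).
\]
By stationarity, the law of $X_0^\infty$ given $X_{-1}=x$ is $P^x/P(x)$, which lies in every predictive space. Thus \eqref{eq:cmi} and Lemma \ref{lem:info} with $Z=X_{-1}$ show that
\begin{equation}
\label{eq:upper}
h(t+1)-h\le2\sqrt{|\XM|}\,\theta_t ,
\end{equation}
and \eqref{eq:main} follows. For \eqref{eq:birch}, apply Lemma \ref{lem:info} with $Z=S_0$ and $\VM=\VM_M$.
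\end{proof}

\section{The Rate of Convergence}
\label{sec:rate}

From now on, $\theta_t$ is computed in the smallest predictive space $\VM_0$. By Lemmas \ref{lem:obs}--\ref{lem:mart} and Fekete's lemma,
\[
\theta=\lim_{t\to\infty}\theta_t^{1/t}=\inf_{t\ge1}\theta_t^{1/t}
\]
exists and is less than $1$.

\subsection{A Converse Bound}

\begin{The}
\label{thm:lower}
For a stationary process of rank $d$, there is $c>0$ such that for all $t\ge1$,
\begin{equation}
\label{eq:two}
c\,\theta^{4t}\le c\,\theta_t^4\le h(t+1)-h\le2\sqrt{|\XM|}\,\theta_t .
\end{equation}
If $\theta=0$, the process is Markov of order at most $\binom d2$. So either $h(t)=h$ for all $t>\binom d2$, or $h(t)-h$ lies between two positive, exponentially decaying sequences.
\end{The}

The use of exterior squares to bound the order of a finite-rank process that is Markov is due to B\'eal, Jug\'e, Gilburg, Mairesse and Perrin \cite{BJGMP}. We include the short argument in the form needed here.

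\begin{proof}
Only the middle inequality of \eqref{eq:two} remains to be proved. Stationarity gives $P^u=\sum_xP^{xu}$. Hence $P^u\le P$, and for some $m\ge1$ the measures $P^u$ with $|u|=m$ span $\VM_0$. In particular, words with $P(w)=0$ can be ignored. For the others, define the linear map
\[
r_w(\mu)=\mu^w-\frac{\mu(w)}{P(w)}P^w,\qquad\mu\in\VM_0 .
\]
The sum $\sum_{|u|=m}\sum_{|w|=t}\|r_w(P^u)\|$ is the distance, in the norm $\|\cdot\|$, between the law of $X_{-m}^\infty$ and the law obtained from it by making $X_{-m}^{-1}$ and $X_t^\infty$ conditionally independent given $X_0^{t-1}$. By Pinsker's inequality, the chain rule and \eqref{eq:cmi}, its square is at most
\[
2I(X_{-m}^{-1};X_t^\infty|X_0^{t-1})=2\sum_{j=1}^m\{h(t+j)-h\}\le2m\{h(t+1)-h\}.
\]
The unit ball of $\VM_0$ consists of combinations of these $P^u$ with bounded coefficients. So there is a constant $C$ with
\begin{equation}
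\label{eq:rem}
\sum_{|w|=t}\|r_w(\mu)\|\le C\sqrt{h(t+1)-h}\qquad\text{whenever }\mu\in\VM_0,\ \|\mu\|\le1 .
\end{equation}

Now let $\mu,\nu\in\VM_0$ and fix $w$. Exchanging $\mu$ and $\nu$ if necessary, we have $\nu(w)=s\mu(w)$ for some $s\in[-1,1]$. Then $\nu^w-s\mu^w=r_w(\nu)-s\,r_w(\mu)$, and so
\[
a(\mu^w,\nu^w)\le\|\mu^w\|\,\|\nu^w-s\mu^w\|\le\big(\|\mu^w\|+\|\nu^w\|\big)\big(\|r_w(\mu)\|+\|r_w(\nu)\|\big).
\]
Cauchy--Schwarz and \eqref{eq:rem} give $\theta_t^2\le4C\sqrt{h(t+1)-h}$, as required.

Suppose that $\theta=0$. The measures $\mu\wedge\nu$, with $\mu,\nu\in\VM_0$, span a space of dimension $\binom d2$. The linear maps $\Lambda_w:\mu\wedge\nu\mapsto\mu^w\wedge\nu^w$, for nonempty $w$, form a semigroup on this space, and $\|\Lambda_w\|\le C'\theta_{|w|}^2$ by \eqref{eq:wedge}. Applying this bound to powers of $w$ shows that each $\Lambda_w$ has spectral radius $0$. By Levitzki's theorem, a semigroup of nilpotent matrices is simultaneously strictly triangularizable (see \cite{RR}). So for $|w|\ge\binom d2$, the measures $\mu^w$ and $\nu^w$ are always linearly dependent. Thus $\theta_t=0$ for $t\ge\binom d2$, and $h(t+1)=h$ by \eqref{eq:upper}.
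\end{proof}

\subsection{The Exact Rate}

For symbols $x,y$ and a word $w$, define
\begin{align*}
f_{xy}(w)&=P(xwy)P(w)-P(xw)P(wy),\\
g_{xy}(w)&=P(w)\big[P(xwy)P(w)+P(xw)P(wy)\big],
\end{align*}
and let
\[
\Psi_t=\sum_{x,y}\ \sum_{|w|=t,\ g_{xy}(w)>0}\frac{f_{xy}(w)^2}{g_{xy}(w)} .
\]

\begin{The}
\label{thm:exact}
For every finite HMM, the limit $\rho=\lim_{t\to\infty}\{h(t)-h\}^{1/t}$ exists, and
\[
\rho=\limsup_{t\to\infty}\Psi_t^{1/t},\qquad \theta^4\le\rho\le\theta<1 .
\]
\end{The}

\begin{Rem}
The theorem gives neither a closed form for $\rho$ nor an algorithm that computes it to a prescribed accuracy. Its proof uses the nonnegativity of the matrices $\TM_x$, and we do not know whether the limit exists for every process of finite rank.
\end{Rem}

The difficulty is that $\Psi_t$ involves matrix products in both the numerator and the denominator, so there is no evident sub- or supermultiplicativity. We use the following proposition instead.

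\begin{Prop}
\label{prop:pump}
Let $f(w)=\alpha B_w\beta$ and $g(w)=\xi G_w\eta$, where the matrices $B_x$ and vectors $\alpha,\beta$ are real, and the matrices $G_x$ and vectors $\xi,\eta$ are nonnegative. Put
\[
F_t=\sum_{|w|=t,\ g(w)>0}\frac{f(w)^2}{g(w)},
\]
and suppose that $\rho=\limsup_tF_t^{1/t}<1$. Then $\big(\sum_{s\ge T}F_s\big)^{1/T}\to\rho$ as $T\to\infty$.
\end{Prop}

We will cut a long word into stretches that can be repeated, and then repeat them while controlling both $f$ and $g$. Factorization forests are used in a similar way by Colcombet and Daviaud \cite{CD} to compare distance automata. The insertion of short connecting words to prevent cancellation is familiar from the work of Feng \cite{Fen}.

\subsubsection{Runs}

The \emph{pattern} of a word $w$ is the Boolean matrix recording the positive entries of $G_w$. Patterns multiply under concatenation, and they form a finite semigroup.

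For an integer $k\ge1$, a \emph{$k$-run} is a word $r=c_0u_1c_1\cdots u_kc_k$ in which all the $c_i$ and $u_i$ have the same idempotent pattern and, for some $\ell$,
\[
1\le|c_i|\le\ell,\qquad k\ell\le|u_i|\le2k\ell .
\]
We call the $u_i$ \emph{cores} and the $c_i$ \emph{links}. Since $|r|\ge k^2\ell$, each core has length at most $2|r|/k$, and so do all the links together.

\begin{Lem}
\label{lem:runs}
For each $k$ there is $J$ such that every sufficiently long word $w$ contains a family of at most $J$ disjoint $k$-runs covering all but at most $|w|/k$ of its letters.
\end{Lem}

\begin{proof}
We use Simon's factorization forest theorem \cite{Sim}. It states that, for a morphism from nonempty words to a finite semigroup, there is a number $H_0$, depending only on the semigroup, with the following property. Every nonempty word is the root of a tree of height at most $H_0$ whose leaves are its letters, in which each internal node is the concatenation of its children, and in which the children of any node with more than two children share one idempotent image.

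Let $q=(k+1)^{2H_0}$, and let $v$ be a word with $|v|\ge2q$. Cut a prefix of $v$ into $q$ blocks of length $\lfloor|v|/q\rfloor\ge|v|/(2q)$, and apply Simon's theorem with these blocks as letters. Follow longest children from the root to a leaf. On the way we meet a node whose length is at least $(k+1)^2\ell$, where $\ell$ is the length of its longest child. This node has more than two children, so they share an idempotent pattern.

Read these children from left to right. Take alternately a single child as a link, and the shortest group of children of total length at least $k\ell$ as a core. Each core has length less than $(k+1)\ell$, so $k+1$ links and $k$ cores use at most $(k+1)^2\ell$ letters. Thus $v$ contains a $k$-run, and its length is at least $|v|/(2q)$.

Remove such a run from $w$, and repeat on each remaining piece of length at least $2q$. After $j$ rounds there are fewer than $2^j$ runs, and at most $(1-\frac1{2q})^j|w|+2^{j+1}q$ letters are uncovered. Choose $j$ with $(1-\frac1{2q})^j\le\frac1{2k}$, and take $|w|$ large.
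\end{proof}

\subsubsection{Avoiding Cancellation}

Let $\AM$ be an algebra of complex $N\times N$ matrices, not necessarily with a unit. By the Wedderburn principal theorem (see \cite{Pie}), there is a vector space decomposition
\[
\AM=\MM_1\oplus\dots\oplus\MM_p\oplus\RM .
\]
Here the radical $\RM$ is an ideal with $\RM^N=0$. The \emph{simple components} $\MM_j$ are subalgebras isomorphic to full matrix algebras, and $\MM_i\MM_j=0$ for $i\ne j$. The projection onto each simple component is an algebra homomorphism. We use the Frobenius norm on matrices.

\begin{Lem}
\label{lem:alg}
For $i=1,\dots,m$, let $\AM_i$ be such an algebra, let $\YM_i$ be a finite set spanning it, and let $\Pi_i$ be the projection onto one of its simple components $\MM_i$.
\begin{itemize}
\item[(i)] There is $c>0$, depending only on $\AM_i,\YM_i,\Pi_i$, such that for all $A,A'\in\AM_i$,
\[
\max_{Y\in\YM_i}\|\Pi_i(AYA')\|\ge c\,\|\Pi_iA\|\,\|\Pi_iA'\| .
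\]
\item[(ii)] Let $\Phi$ be a multilinear form on $\prod_i\AM_i$ that does not vanish identically on $\prod_i\MM_i$. There is $c_\Phi>0$ such that for all $A_i\in\AM_i$,
\[
\max_{Y_i,Y_i'\in\YM_i}|\Phi(Y_1A_1Y_1',\dots,Y_mA_mY_m')|\ge c_\Phi\prod_i\|\Pi_iA_i\| .
\]
\end{itemize}
\end{Lem}

\begin{proof}
(i) If $S,S'$ are nonzero elements of $\MM_i$, then $S\MM_iS'\ne0$. Since $\Pi_i\YM_i$ spans $\MM_i$, the claim follows by compactness of the unit sphere.

(ii) Regard $\Phi$ as a linear functional on $\AM=\bigotimes_i\AM_i$. Let $\Pi=\bigotimes_i\Pi_i$, a homomorphism onto the simple algebra $\MM=\bigotimes_i\MM_i$. Let $U=\bigotimes_iU_i$ be the unit of $\MM$. The set
\[
\JM=\{A\in\AM:\Phi(YAY')=0\text{ for all }Y,Y'\in\AM\}
\]
is an ideal, and we claim that $\JM\subseteq\ker\Pi$.

If not, then $\Pi\JM=\MM$, so some $A\in\JM$ has $\Pi A=U$. We have $U_i\AM_iU_i=\MM_i\oplus U_i\RM_iU_i$, where $\RM_i$ is the radical of $\AM_i$. Hence the kernel of $\Pi$ on $U\AM U$ is a sum of nilpotent ideals, and $UAU=U+R$ with $R\in U\AM U$ nilpotent. This element of $\JM$ is invertible in $U\AM U$, so $U\in\JM$. Then $\Phi(S)=\Phi(SUU)=0$ for every $S\in\MM$, contrary to the hypothesis.

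It follows that $\Pi A$ is a linear function of the finitely many numbers $\Phi(YAY')$, with $Y,Y'$ ranging over tensor products of elements of the sets $\YM_i$. Taking $A=\bigotimes_iA_i$ proves (ii).
\end{proof}

\subsubsection{Pumping}

\begin{proof}[Proof of Proposition \ref{prop:pump}]
The bound $\limsup_T(\sum_{s\ge T}F_s)^{1/T}\le\rho$ is clear, so we assume $\rho>0$ and prove the matching lower bound.

Let $N$ bound the sizes of the matrices. For each idempotent pattern $\tau$, the complex span $\AM_\tau$ of the matrices $B_u$, over nonempty words $u$ of pattern $\tau$, is an algebra. Fix its decomposition as above. Fix also a finite set of words of pattern $\tau$ whose matrices span $\AM_\tau$, and call these words \emph{fillers}.

Below, $C$ denotes positive constants that may change from line to line but do not depend on the integers $k,t,K$. Fix a large $k$, and then a length $t$ with $F_t>0$ that is large in terms of $k$. A factor that is polynomial in $t$, with degree and coefficients depending on $k$, is then at most $e^{t/k}$.

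\medskip
\emph{Step 1: Choosing a class of words.}
For each $w$ of length $t$ with $g(w)>0$ and $f(w)\neq0$, fix a family of runs as in Lemma \ref{lem:runs}. Write
\[
w=z_0u_1z_1\cdots u_mz_m ,
\]
where $u_1,\dots,u_m$ are all the cores. Then $m\le Jk$ and $\sum_i|z_i|\le3t/k$. Let $\tau_i$ be the pattern of $u_i$.

Split each $B_{u_i}$ into its components in $\AM_{\tau_i}$. This expresses $f(w)$ as a sum of at most $C^m$ terms. Choose one of largest modulus. Let $E$ be the set of indices $i$ at which this term uses a simple component, and let $\Pi_i$ be the corresponding projection. The term is nonzero, so it has fewer than $N$ radical factors in each run. Hence $\sum_{i\notin E}|u_i|\le2Nt/k$, and
\begin{equation}
\label{eq:fup}
|f(w)|\le e^{Ct/k}\prod_{i\in E}\|\Pi_iB_{u_i}\| .
\end{equation}

Put two words in the same class if they have the same
\begin{itemize}
\item positions of runs, links and cores, patterns $\tau_i$, set $E$ and projections $\Pi_i$;
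\item letters outside the cores $u_i$, $i\in E$;
\item integer parts of the logarithms of the positive entries of $G_{u_i}$, for each $i\in E$.
\end{itemize}
These logarithms are $O(t)$, so there are at most $e^{Ct/k}$ classes. Take a class that contributes most to $F_t$, and fix a member $w^*=z_0u_1^*z_1\cdots u_m^*z_m$. Every member $w$ satisfies $g(w)\ge e^{-m}g(w^*)$. For $i\in E$, let $\mathcal U_i$ be the set of $i$th cores of members of the class. By \eqref{eq:fup},
\begin{equation}
\label{eq:class}
F_t\le\frac{e^{Ct/k}}{g(w^*)}\prod_{i\in E}\sum_{u\in\mathcal U_i}\|\Pi_iB_u\|^2 .
\end{equation}

\medskip
\emph{Step 2: Building long words with large $|f|$.}
The multilinear form
\[
(A_1,\dots,A_m)\mapsto\alpha B_{z_0}A_1B_{z_1}\cdots A_mB_{z_m}\beta
\]
is nonzero at the term chosen for $w^*$. By linearity, for each $i\notin E$ we can replace $A_i$ by the matrix of a filler $W_i$ of pattern $\tau_i$ and keep the value nonzero. Fix these fillers. The resulting form $\Phi$ in the variables $A_i$, $i\in E$, satisfies the hypothesis of Lemma \ref{lem:alg}(ii).

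Let $K\ge1$. Given any words $u_{ij}\in\mathcal U_i$, for $i\in E$ and $1\le j\le K$, put
\[
W_i=y_{i0}\,u_{i1}\,y_{i1}\cdots u_{iK}\,y_{iK}\quad(i\in E),\qquad W=z_0W_1z_1\cdots W_mz_m ,
\]
where the $y_{ij}$ are fillers of pattern $\tau_i$. Choose $y_{i1},\dots,y_{i,K-1}$ successively by Lemma \ref{lem:alg}(i), and then choose all the $y_{i0}$ and $y_{iK}$ by Lemma \ref{lem:alg}(ii). This gives
\begin{equation}
\label{eq:flow}
|f(W)|\ge c_\Phi\,C^{-Km}\prod_{i\in E}\prod_{j=1}^K\|\Pi_iB_{u_{ij}}\| ,
\end{equation}
where $c_\Phi$ does not depend on $K$ or on the $u_{ij}$. Also $|W|\ge(1-C/k)Kt$. The word $W$ and the choice of fillers determine the $u_{ij}$, so each $W$ arises from at most $C^{Km}$ choices of the $u_{ij}$.

\medskip
\emph{Step 3: Bounding $g(W)$.}
We claim that
\begin{equation}
\label{eq:gup}
0<g(W)\le e^{CKt/k}\,g(w^*)^K .
\end{equation}
Positivity holds because $W_i$ and $u_i^*$ have the same pattern.

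Cut $W$ into its links, its fillers, the words $u_{ij}$, and the stretches outside the runs. Then $g(W)$ is a sum of at most $C^{Km}$ products of matrix entries, one for each assignment of matrix indices to the cut points. Fix an assignment with the largest product.

Within a run of pattern $\tau$, write $p\to p'$ if $\tau_{pp'}=1$. This relation is transitive, since $\tau$ is idempotent. Call $p$ and $p'$ equivalent if $p=p'$ or $p\to p'\to p$. Successive indices of our assignment are related by $\to$, so their equivalence class changes fewer than $N$ times in the run.

Call $i\in E$ \emph{steady} if the equivalence class is constant from the start of the link before $W_i$ to the end of the link after it, and denote that class by $Q_i$. Each change of class prevents at most two values of $i$ from being steady. So the cores $u_i^*$ for which $i$ is not steady have total length at most $Ct/k$. If $i$ is steady, then some step of the assignment stays within $Q_i$, and therefore $\tau_i$ equals $1$ on all of $Q_i\times Q_i$.

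For steady $i$, let $\omega_i>0$ be the largest entry of $G_{u_i^*}$ in $Q_i\times Q_i$. By the definition of the class of words, each $u_{ij}$ contributes a factor of at most $e\,\omega_i$. All the remaining pieces of $W$ have total length at most $CKt/k$. Hence
\begin{equation}
\label{eq:g1}
g(W)\le e^{CKt/k}\prod_{i\text{ steady}}\omega_i^K .
\end{equation}

Now use the same indices at the corresponding cut points of $w^*$, with $u_i^*$ in place of $W_i$. The patterns agree, so the resulting product is positive. For each steady $i$, change the indices at the two ends of $u_i^*$ to the position of the entry $\omega_i$. The product stays positive, because both ends of each adjacent link remain in $Q_i$. A positive entry of $G_v$ is at least $C^{-|v|}$, and the pieces other than the steady cores have total length at most $Ct/k$. Hence
\[
g(w^*)\ge e^{-Ct/k}\prod_{i\text{ steady}}\omega_i .
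\]
Together with \eqref{eq:g1}, this proves \eqref{eq:gup}.

\medskip
\emph{Step 4: Conclusion.}
Sum over all choices of the $u_{ij}$, and use \eqref{eq:flow}, \eqref{eq:gup} and then \eqref{eq:class}. For every $K\ge1$,
\[
\sum_{s\ge(1-C/k)Kt}F_s\ \ge\ c_\Phi^2\,e^{-CKt/k}\Big(\frac1{g(w^*)}\prod_{i\in E}\sum_{u\in\mathcal U_i}\|\Pi_iB_u\|^2\Big)^K\ \ge\ c_\Phi^2\,e^{-CKt/k}F_t^K .
\]
Given $T$, take $K=\lceil T/((1-C/k)t)\rceil$. Letting $T\to\infty$ with $k$ and $t$ fixed gives
\[
\liminf_{T\to\infty}\Big(\sum_{s\ge T}F_s\Big)^{1/T}\ge\big(e^{-C/k}F_t^{1/t}\big)^{1/(1-C/k)} .
\]
Let $t\to\infty$ along a sequence with $F_t^{1/t}\to\rho$, and then let $k\to\infty$.
\end{proof}

\subsubsection{Convergence to the Exact Rate}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
For $|w|=t$ and $g_{xy}(w)>0$, put $p=P(xwy)$ and $q=P(xw)P(wy)/P(w)$. Then $q>0$ and $(p-q)^2/(p+q)=f_{xy}(w)^2/g_{xy}(w)$. Summing over these $x,w,y$, we have
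\[
h(t+1)-h(t+2)=I(X_{-1};X_t|X_0^{t-1})=\sum\big(p\log(p/q)-p+q\big).
\]
We use the elementary inequalities
\[
\frac{(p-q)^2}{2(p+q)}\le p\log(p/q)-p+q\le3\max\{1,\log(p/q)\}\,\frac{(p-q)^2}{p+q}.
\]
The first is Taylor's theorem in $p$. For the second, put $r=p/q$, and bound $r\log r-r+1$ by $(r-1)^2$ if $r\le2$ and by $(r-1)\log r$ if $r\ge2$.

In an HMM, a word of length $s$ and positive probability has probability at least $c^{s+1}$, for some $c>0$. So $\log(p/q)\le C(t+1)$, and
\begin{equation}
\label{eq:psi}
\tfrac12\sum_{s\ge t}\Psi_s\le h(t+1)-h\le C\sum_{s\ge t}(s+1)\Psi_s .
\end{equation}
Let $\rho=\limsup_t\Psi_t^{1/t}$. By \eqref{eq:psi} and Theorem \ref{thm:main}, we have $\rho<1$ and $\limsup_t\{h(t)-h\}^{1/t}\le\rho$.

Choose a pair $x,y$ whose contribution to $\Psi_t$ has upper growth rate $\rho$. We can write
\begin{align*}
f_{xy}(w)&=(\pi\TM_x\otimes\pi)\,(\TM_w\otimes\TM_w)\,(\TM_y\one\otimes\one-\one\otimes\TM_y\one),\\
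g_{xy}(w)&=(\pi\TM_x\otimes\pi\otimes\pi)\,(\TM_w\otimes\TM_w\otimes\TM_w)\,\big((\TM_y\one\otimes\one+\one\otimes\TM_y\one)\otimes\one\big).
\end{align*}
So Proposition \ref{prop:pump} applies, and \eqref{eq:psi} gives $\liminf_t\{h(t)-h\}^{1/t}\ge\rho$. The bounds $\theta^4\le\rho\le\theta$ follow from \eqref{eq:two}.
\end{proof}

\section{Relation to State-Emitting HMMs}
\label{sec:state}

A state-emitting HMM has a stochastic transition matrix $\TM$ and an observation matrix $\OM_{ix}=\P(X_t=x|S_t=i)$. The edge-emitting HMM with $(\TM_x)_{ij}=\OM_{ix}\TM_{ij}$ generates the same joint process $(S_t,X_t)$. Theorems \ref{thm:main}--\ref{thm:exact} therefore hold for all finite state-emitting HMMs, and in particular for all functions of stationary finite Markov chains.

The hypothesis of \cite{GMR} is that $|b\,\OM|_1\ge\gamma|b|_1$ for all row vectors $b$ with zero sum, where $|\cdot|_1$ is the $\ell^1$ norm. For $\mu=\sum_ib_iP_i$ we have $\|\mu\|_{[1]}=|b\,\OM|_1$ and $\|\mu\|\le|b|_1$, so such a model is $(1,\gamma)$-observable. For these HMMs, Theorem \ref{thm:main} gives an exponent of order $\gamma^2$ in place of $\gamma^4$.

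\section{Sharpness of the Bounds}
\label{sec:sharp}

Consider a two-state HMM whose output is not i.i.d. It has rank $2$, so $P_1,P_2$ is a basis of $\VM_0$. By \eqref{eq:det}, $a(\mu^w,\nu^w)=|\det\TM_w|\,a(\mu,\nu)$ for all $\mu,\nu\in\VM_0$. Hence
\begin{equation}
\label{eq:twostate}
\theta=\sum_x\sqrt{|\det\TM_x|}.
\end{equation}
This formula applies to each of the two-state models below.

\begin{Exa}[The bound $\rho\le\theta$ is attained]
The even process has
\[
\TM_0=\begin{pmatrix}1/2&0\\0&0\end{pmatrix},\qquad \TM_1=\begin{pmatrix}0&1/2\\1&0\end{pmatrix},
\]
so $\theta=2^{-1/2}$. For odd $t$ we have $P(01^t0)=0$, while $P(01^t)$, $P(1^t0)$ and $P(1^t)$ are all of order $2^{-t/2}$. The term $x=y=0$, $w=1^t$ shows that $\Psi_t\ge c\,2^{-t/2}$. Thus $\rho=\theta$.
\end{Exa}

\begin{Exa}[The power $4$ cannot be lowered]
For $0<\epsilon<1$, take the alphabet $\{+,-\}$ and
\[
\TM_\pm=\frac12\begin{pmatrix}1\pm\epsilon&0\\0&1\mp\epsilon\end{pmatrix}\begin{pmatrix}3/4&1/4\\1/4&3/4\end{pmatrix}.
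\]
Here $\det\TM_\pm=(1-\epsilon^2)/8$, so $\theta^2=(1-\epsilon^2)/2$. For $|w|=t$, the number $f_{xy}(w)$ is a fixed multiple of $\det\TM_w$, and $g_{xy}(w)\ge c\,((1-\epsilon)/2)^{3t}$. Therefore
\[
\theta^4\le\rho\le2\Big(\frac{1-\epsilon^2}8\Big)^2\Big(\frac2{1-\epsilon}\Big)^3=\frac{\theta^4}{(1-\epsilon)^3},
\]
and $\log\rho/\log\theta\to4$ as $\epsilon\to0$.
\end{Exa}

\begin{Exa}[The exponent $\gamma^2/L$ is optimal]
For $0<\gamma\le1/2$, let $M_1$ be given by
\[
\TM_0=\frac12\begin{pmatrix}1+\gamma&0\\0&1-\gamma\end{pmatrix},\qquad
\TM_1=\frac12\begin{pmatrix}0&1-\gamma\\1+\gamma&0\end{pmatrix}.
\]
By \eqref{eq:twostate}, $\theta^2=1-\gamma^2$, so the rate of $M_1$ is at least $(1-\gamma^2)^2\ge e^{-3\gamma^2}$. All nonzero transition probabilities are at least $1/4$, yet the rate tends to $1$ as $\gamma\to0$. So a bound valid for all HMMs cannot depend only on the topology and the smallest transition probability.

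For $L\ge2$, let $M_L$ have states $(i,j)$, with $i\in\{1,2\}$ and $j\in\mathbb Z/L\mathbb Z$. At each step $j$ increases by one. If $j=0$, the model makes one step of $M_1$. Otherwise it keeps $i$ and emits a new symbol $\#_j$. The first symbol reveals $j$, so both $\|\cdot\|$ and $\|\cdot\|_{[L]}$ are additive over $j$. Exactly one of the first $L$ symbols is binary, so for $\mu=bP_{(1,j)}+b'P_{(2,j)}$,
\[
\|\mu\|_{[L]}=\max\{|b+b'|,\gamma|b-b'|\}\ge\gamma(|b|+|b'|)\ge\gamma\|\mu\| .
\]
The same computation applies to $M_1$. Thus $M_L$ is $(L,\gamma)$-observable for every $L\ge1$.

The block estimates of $M_L$ satisfy $h_L(t+1)=h_1(\lfloor t/L\rfloor+1)/L$ for $t\ge1$. Hence the rate of $M_L$ is at least $e^{-3\gamma^2/L}$, whereas Theorem \ref{thm:main} bounds it by $e^{-\gamma^2/(400L)}$.
\end{Exa}

\end{document}
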